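\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\LZ}{{\cal L}_Z}
\newcommand{\BF}{{\cal B}}

\begin{document}

\begin{center}
{\Large\textbf{Bayesian evidence and Naturalness\\[2mm] for any number of MSSM parameters}}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
{\bf Abstract}
\end{center}

The LHC limits have made it important to know how much a large fine-tuning counts against a supersymmetric model. The Barbieri-Giudice measure is known to appear, point by point, in the Bayesian probability density. We derive the corresponding statement for the model as a whole. The evidence for the observed $M_Z$, multiplied by the posterior mean of the fine-tuning, lies between $\min(P_-,P_+)/(2\sqrt6)$ and $d/\sqrt\pi$. Here $P_\mp$ are the prior probabilities of a too small and a too large $M_Z$, $d$ is the algebraic degree of the electroweak condition, and the sensitivities are weighted by explicit prior widths and added in quadrature. This holds for any number of parameters and for all independent priors that are even and non-increasing, including flat and regulated logarithmic ones. The upper constant is optimal, and no other $\ell^q$ combination of the sensitivities obeys such a relation. The upper bound extends to several observables. We also prove, for a wide class of priors, that the ordinary measure exceeds $\Delta$ with probability at most a universal constant over $\Delta$. For soft terms with a common unknown scale, this turns the minimum fine-tuning of the allowed region into a lower bound on the Bayes factor against the model.

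\newpage

\section{Introduction}

The absence of superpartners at the LHC has pushed the minimal supersymmetric standard model (MSSM) into regions where the electroweak scale results from a cancellation. The damage is usually reported as the smallest fine-tuning compatible with the data. One would like to know what such a number implies for the probability of the model, and whether a model with a hundred parameters can evade a conclusion reached for one with five. These questions belong to Bayesian statistics (for a recent review see ref.~\cite{Fowlie26}).

Let $x=(x_1,\dots,x_n)$ be the parameters and $\rho(x)$ their prior density. Let $\Omega$ be the open set where the electroweak symmetry is broken, on which $y(x)=\ln M_Z^2$ is continuously differentiable. After the measurement of $M_Z$ the probability density becomes
\be
p(x|M_Z)=\frac{\LZ(y(x))\,\rho(x)}{\Z}\ ,\qquad \Z=\int_\Omega dx\ \LZ(y(x))\,\rho(x)\ .
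\ee
The normalization $\Z$, which we assume non-zero, is the {\em evidence}. Models are compared through the ratio of their evidences, the Bayes factor. We take the likelihood $\LZ$ to be any bounded non-negative function supported in a finite window, with $\int dy\,\LZ=1$, and we set it to zero outside $\Omega$. The window may be arbitrarily narrow, but no Dirac-delta approximation is needed. We write $\E$ for prior averages and $\langle\cdot\rangle$ for posterior ones, so that $\Z\langle g\rangle=\E[\LZ\, g]$.

In the MSSM \cite{Martin} the $x_i$ are the $\mu$-parameter and the soft terms at the mediation scale, written as real quantities with dimension of mass. Their number goes from five, under universality, to about a hundred. Gauge and Yukawa couplings are held fixed unless otherwise stated. The Barbieri-Giudice sensitivities \cite{BG} and their two customary combinations \cite{BG,CEH} are
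\be
\label{BG}
c_i=|x_i\,\partial_i y|\ ,\qquad c_{\max}=\max_i c_i\ ,\qquad c=\Big(\sum_i c_i^2\Big)^{1/2}\ .
\ee
Cabrera, Casas and Ruiz de Austri \cite{CCR} showed that integrating over $\mu$ leaves a factor $1/c_\mu$ in the density of the other parameters (see also ref.~\cite{Allanach}). Our aim is to find what survives of this result when {\em all} the parameters are integrated.

In sect.~2 we review what is known and prepare the treatment of the priors and of the electroweak condition. In sect.~3 we derive the main result, a two-sided relation between evidence and fine-tuning whose constants do not depend on $n$. Sect.~4 deals with the probability of a large fine-tuning and the resulting bound on the Bayes factor. Our conclusions are in sect.~5.

\section{Some preliminary aspects}

\subsection{From the local penalization to the evidence}

The result of ref.~\cite{CCR} has been developed in several directions \cite{Fichet,later,FH,GM}. Fichet \cite{Fichet} wrote the evidence as an integral of $1/c$ over the surface of correct $M_Z$, and replaced $c$ by a Gram determinant when there are several observables. Von Gersdorff and Modesto \cite{GM} found, in flavour models, a strong numerical correlation between the evidence and a prior-adapted version of that determinant. As they point out, the area element of the surface also enters. Without control of the area, a small integrand does not imply a small evidence.

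The closest global statement we know is due to Fowlie and Herrera \cite{FH}. They take every $x_i$ logarithmically flat in $[a,X]$, with $L=\ln(X/a)$, and compare with an untuned model in which $M_Z$ is itself a parameter with that prior. The latter has evidence $\Z_0=1/(2L)$. Assuming that $M_Z$ determines each parameter uniquely in terms of the others, they obtain (in our normalization)
\be
\label{FH}
\BF\equiv\frac{\Z_0}{\Z}\ \ge\ \frac12\,\max_i\,\min_x\,c_i\ ,
\ee
where $x$ runs over the points with the correct $M_Z$. They note that this does not give a bound in terms of $\min_x c_{\max}$, which is the number quoted in practice. The difference matters: (\ref{FH}) is empty if each $c_i$ vanishes somewhere, even when every point is badly tuned.

A first improvement is elementary. Changing variables from $x_i$ to $y$ gives $\Z\langle c_i\rangle=N_i/L$, where $N_i$ is the number of solutions for $x_i$ with $\partial_iy\neq0$, averaged over $\LZ$ and over the other parameters. If $N_i\le1$ then $\BF\ge\langle c_i\rangle/2$ for each $i$, and averaging over $i$,
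\be
\label{naive}
\BF\ \ge\ \frac1{2n}\Big\langle\sum_i c_i\Big\rangle\ \ge\ \frac1{2n}\,\min_x c_{\max}\ .
\ee
However, the factor $1/n$ cannot be removed in this generality. For $M_Z=\max_ix_i$ one has $c_{\max}=2$, while the prior density of $y$ is $nu^{n-1}/(2L)$ with $u=\ln(M_Z/a)/L$. As $a\to0$ we get $\BF\to1/n$, which saturates (\ref{naive}). To eliminate $n$ we must use both the shape of the prior and the algebraic form of $M_Z$.

\subsection{The role of the priors}
\label{priors}

From now on we take $\rho=\prod_i\rho_i(x_i)$, with each $\rho_i$ {\em even and non-increasing in $|x_i|$}. A parameter that enters only through its square, such as a scalar mass, can be given both signs at no cost. We define the width of the prior at the point $x_i$, and the associated measure of fine-tuning, by
\be
\label{width}
\ell_i(x_i)=\frac1{\rho_i(x_i)}\int_0^\infty du\ \rho_i\Big(\sqrt{x_i^2+u^2}\Big)\ ,\qquad
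\hat c=\Big(\sum_i\ell_i^2\,(\partial_iy)^2\Big)^{1/2}\ .
\ee
Thus $\hat c$ is the measure $c$ with $|x_i|$ replaced by $\ell_i$. Adapting the sensitivities to the prior is an old idea \cite{CS,Fichet,GM}; this particular width is dictated by the derivation below. Direct integration gives:
\begin{center}
\begin{tabular}{ll}
\hline
prior & width\\ \hline
flat in $[-X,X]$ & $\ell=\sqrt{X^2-x^2}$\\
Gaussian of variance $\sigma^2$ & $\ell=\sigma\sqrt{\pi/2}$\\
logarithmic, $\rho\propto1/\max(|x|,a)$ in $[-X,X]$ & $\ell\ge|x|\,{\rm arccosh}(X/|x|)$\\
any with $|x|^3\rho$ non-decreasing in $|x|$ & $\ell\ge|x|$\\
any with $|x|^k\rho$ non-decreasing in $|x|$ & $\ell\ge|x|\sqrt{\pi/(2k)}$\\ \hline
\end{tabular}
\end{center}
The third line is an equality for $|x|\ge a$. The last two follow from $\ell\ge|x|\int_0^\infty du\,(1+u^2)^{-k/2}$ and $1+u^2\le e^{u^2}$. We call a prior {\em of slope $k$} if all its factors satisfy the last condition.

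The key property of these priors is that they are preserved by a random motion along ellipses. By Khinchin's representation \cite{Feller}, $\rho_i$ is a mixture of flat densities on $[-R_i,R_i]$, with $R_i$ distributed as $-2R\,d\rho_i(R)$. By Archimedes' theorem, a coordinate of a uniform point on a sphere of radius $R_i$ in three dimensions is flat on $[-R_i,R_i]$. So let us draw, independently for each $i$, a radius $R_i$ and a uniform point on that sphere, and call its first two coordinates $(x_i,v_i)$. Then $x$ is distributed according to $\rho$. Define the orbit
\be
\label{orbit}
x(\theta)=x\cos\theta+v\sin\theta\ .
\ee
By rotational invariance, $(x(\theta),dx/d\theta)$ has the same distribution as $(x,v)$ for every $\theta$.

For given $x$ the velocities are independent, and of the form $v_i=r_i\cos\psi_i$, with $r_i=\sqrt{R_i^2-x_i^2}$ and $\psi_i$ a uniform angle independent of $r_i$. Bayes' theorem gives $\Prob(R_i>R\,|\,x)=\rho_i(R)/\rho_i(x_i)$ for $R\ge|x_i|$. Hence
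\be
\label{ampl}
\Prob(r_i>u\,|\,x)=\frac{\rho_i\big(\sqrt{x_i^2+u^2}\big)}{\rho_i(x_i)}\ ,\qquad \E[r_i\,|\,x]=\ell_i(x_i)\ .
\ee

\subsection{The degree of the electroweak condition}

We say that $M_Z$ has {\em degree $d$} if on $\Omega$ it obeys
\be
\label{degree}
\Phi(x,M_Z^2)=0\ ,\qquad \partial\Phi/\partial M_Z^2\neq0\ ,
\ee
for some polynomial $\Phi$ of total degree at most $d$ in $x$.

For the MSSM, let $m_i^2=m_{H_i}^2+|\mu|^2$, $S=m_1^2+m_2^2$, $D=m_1^2-m_2^2$ and $b=B\mu$, all at a fixed low scale. In a mass-independent scheme, dimensional analysis of the renormalization-group (RG) equations shows that $S$, $D$ and $b$ are quadratic forms in $x$, at any loop order. The tree-level potential gives \cite{Martin}
\be
\label{MZ}
M_Z^2=S\left(\frac{|D|}{\sqrt{S^2-4|b|^2}}-1\right),
\ee
and $\Omega$ is the region where $S>2|b|$ and this expression is positive. We may take
\be
\Phi=(M_Z^2+S)^2\,(S^2-4|b|^2)-D^2S^2\ ,
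\ee
whose derivative with respect to $M_Z^2$ is positive on $\Omega$. Hence $d=8$ for any $\tan\beta$. In the usual large-$\tan\beta$ approximation, $M_Z^2=-2m_2^2$, one has simply $d=2$. Neither value depends on $n$ or on the mediation scale.

\section{Evidence and fine-tuning for any number of parameters}

\subsection{An upper bound}

For a Gaussian distribution, Kane \cite{Kane} bounded the area of an algebraic surface by counting its intersections with random ellipses. The orbits (\ref{orbit}) allow us to use his idea for all the priors of subsect.~\ref{priors}.

Fix an orbit and a value $y_0$. Let $N(y_0)$ be the number of angles at which $x(\theta)\in\Omega$, $y=y_0$ and $dy/d\theta\neq0$. By (\ref{degree}) each of them is a simple zero of $\Phi(x(\theta),e^{y_0})$, which is a trigonometric polynomial of degree at most $d$. So $N(y_0)\le2d$. Using the invariance in $\theta$ and then changing variables from $\theta$ to $y$,
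\be
\label{count}
\E\big[\LZ\,|v\cdot\nabla y|\big]
=\E\int_0^{2\pi}\frac{d\theta}{2\pi}\,\LZ\left|\frac{dy}{d\theta}\right|
=\frac1{2\pi}\,\E\int dy_0\,\LZ(y_0)N(y_0)\ \le\ \frac d\pi\ .
\ee

Next we average over $v$ at fixed $x$. We need Sawa's inequality \cite{Sawa}: for independent uniform angles and any numbers $a_i$,
\be
\E\Big|\sum_ia_ie^{{\rm i}\psi_i}\Big|\ \ge\ \frac{\sqrt\pi}2\Big(\sum_i|a_i|^2\Big)^{1/2}.
\ee
For any real vector $g$ it implies
\be
\label{khin}
\E_v|v\cdot g|\ \ge\ \E_\psi\Big|\sum_i\ell_ig_i\cos\psi_i\Big|
=\frac2\pi\,\E_\psi\Big|\sum_i\ell_ig_ie^{{\rm i}\psi_i}\Big|
\ \ge\ \frac1{\sqrt\pi}\Big(\sum_i\ell_i^2g_i^2\Big)^{1/2}.
\ee
The first step is Jensen's inequality in the $r_i$, with (\ref{ampl}). The second holds because the distribution of the complex sum is invariant under rotations. Taking $g=\nabla y$ and inserting (\ref{khin}) in (\ref{count}),
\be
\label{upper}
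\Z\,\langle\hat c\rangle\ \le\ \frac d{\sqrt\pi}\ .
\ee

\subsection{A lower bound, and the optimality of the result}

The converse inequality is isoperimetric: a surface that separates two probable regions cannot have a small area. Define $f(x)=\int_{-\infty}^{y(x)}\LZ$ on $\Omega$. Outside $\Omega$ put $f=0$ where the symmetry is unbroken and $f=1$ where the potential is unbounded. Then
\be
P_-=\Prob(f=0)\ ,\qquad P_+=\Prob(f=1)
\ee
are the prior probabilities that the electroweak scale is too small or too large.

We assume that $M_Z$ does not jump across the experimental window. Precisely, $f$ must be locally absolutely continuous on almost every line parallel to an axis. For $M_Z^2=-2m_2^2$ this is automatic. For (\ref{MZ}), $f$ is locally Lipschitz except where both $S=2|b|$ and $DS=0$, so it suffices that this locus have codimension at least two. Under this assumption $\nabla f=\LZ\nabla y$ on $\Omega$ and $\nabla f=0$ outside, almost everywhere.

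Bobkov and Houdr\'e \cite{BH} proved that, for any number of independent variables $z_i$ with density $\frac12e^{-|z_i|}$,
\be
\label{cheeger}
\E|\nabla g(z)|\ \ge\ \frac1{2\sqrt6}\ \E|g(z)-{\rm med}\,g|\ ,
\ee
where ${\rm med}\,g$ is a median. This holds for locally Lipschitz $g$ and, by smoothing, for bounded $g$ with an integrable weak gradient. Let $x_i=T_i(z_i)$ be the increasing map that sends the exponential density to $\rho_i$. Since $\rho_i$ is non-increasing and $\sqrt{x_i^2+u^2}\le|x_i|+u$,
\be
T_i'=\frac1{\rho_i(x_i)}\int_0^\infty du\ \rho_i(|x_i|+u)\ \le\ \ell_i(x_i)\ .
\ee
Thus $g=f\circ T$ satisfies $|\nabla g|\le\LZ\,\hat c$. On the other hand, for any $u\in[0,1]$ we have $\E|f-u|\ge uP_-+(1-u)P_+\ge\min(P_-,P_+)$. Together with (\ref{upper}), this proves our main result: {\em for any $n$, any product of even non-increasing priors, and any $M_Z$ of degree $d$ without jumps,}
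\be
\label{main}
\boxed{\ \kappa\,\min(P_-,P_+)\ \le\ \Z\,\langle\hat c\rangle\ \le\ \frac d{\sqrt\pi}\ }\qquad \kappa=\frac1{2\sqrt6}\ .
\ee

If every $\rho_i$ is flat or Gaussian, one can take $\kappa=1$. Indeed, for standard Gaussian $z_i$ the inequality (\ref{cheeger}) holds with constant $\sqrt{2/\pi}$ \cite{Gauss}, so it is enough to check that now $T_i'\le\sqrt{2/\pi}\,\ell_i$. For a Gaussian prior this is an equality. For a flat one $T=X\,{\rm erf}(z/\sqrt2)$, and the condition reads ${\rm erf}^2(z/\sqrt2)\le1-e^{-z^2}$. This says that a square has less Gaussian measure than its circumscribed disc.

As an illustration, with flat priors, $d=2$ and $P_\pm\ge1/4$, the evidence lies between $0.25/\langle\hat c\rangle$ and $1.13/\langle\hat c\rangle$, whatever the number of soft terms. Notice that $\langle\hat c\rangle$ is a posterior mean, unlike the normalizing average of ref.~\cite{AC}. It may be much larger than the typical $\hat c$ if the posterior has a long tail.

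Let us now see how far (\ref{main}) could be improved.

First, {\em the constant $d/\sqrt\pi$ is optimal for every $d$}. We adapt the extremal example of ref.~\cite{Kane}. Take $d$ blocks of $N$ parameters, all flat in $[-1,1]$, and
\be
\label{example}
M_Z^2=\prod_{j=1}^dG_j\ ,\qquad G_j=\sqrt{3/N}\sum_{i\,\in\,{\rm block}\ j}x_i\ .
\ee
As $N\to\infty$ the $G_j$ become independent standard Gaussians, and the block averages of $\ell_i^2=1-x_i^2$ tend to $2/3$. For continuous $\LZ$, Fatou's lemma gives
\be
\liminf_{N\to\infty}\ \Z\langle\hat c\rangle\ \ge\ \E\Big[\LZ\,\Big(2\sum_jG_j^{-2}\Big)^{1/2}\Big]\ \ge\ \sqrt2\ \E\Big[\frac{\LZ}{\min_j|G_j|}\Big]\ .
\ee
In the region where $|G_j|$ is the smallest, integrate over $G_j$ first, using $|dG_j/G_j|=dy$. Now shift the window towards $y=-\infty$. Then $G_j\to0$, its density tends to $1/\sqrt{2\pi}$, and the region contributes $1/\sqrt\pi$. There are $d$ such regions, which proves the claim.

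Second, $\kappa=1$ is optimal for flat priors. Take one parameter flat in $[-1,1]$, $M_Z^2=1+x$, and a narrow window around $M_Z^2=1$. Then $\Z\langle\hat c\rangle$ and $P_\pm$ all tend to $1/2$. We do not claim that $1/(2\sqrt6)$ is optimal.

Third, {\em the sum in quadrature is forced}. Let $\hat c_q$ be the $\ell^q$ norm of the vector $(\ell_i\partial_iy)$, so that $q=\infty$ is the prescription of taking the maximum. In (\ref{example}) with $d=1$ and a fixed window, $\Z$ and $P_\pm$ have positive limits, whereas $\langle\hat c_q\rangle$ scales as $n^{1/q-1/2}$. So no $n$-independent upper bound exists for $q<2$, and no $n$-independent lower bound for $q>2$.

\subsection{Usual priors, further data and radiative corrections}
\label{usual}

For the logarithmic prior of subsect.~\ref{priors}, the untuned model has $\Z_0=1/[2(1+L)]$. Eq.~(\ref{main}) becomes
\be
\label{logB}
\frac{\sqrt\pi}{2d}\,\langle\tilde c\rangle\ \le\ \BF\ \le\ \frac{\sqrt6}{\min(P_-,P_+)}\,\langle\tilde c\rangle\ ,\qquad \tilde c=\frac{\hat c}{1+L}\ .
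\ee
A parameter with $|x_i|\ge a$ enters $\tilde c$ through its ordinary $c_i$ times the weight ${\rm arccosh}(X/|x_i|)/(1+L)$. For $a=10$ GeV and $X=10^{16}$ GeV, this weight stays between $0.73$ and $0.93$ for masses between 100 GeV and 100 TeV. In contrast with (\ref{FH}) and (\ref{naive}), eq.~(\ref{logB}) is two-sided and uses all the sensitivities at once with no factor $1/n$.

The upper bound can also be stated for the unweighted measure. For any prior of slope 3 we have $\hat c\ge c$, and so
\be
\label{plain}
\Z\,\langle c\rangle\le d/\sqrt\pi\ .
\ee
This includes flat and logarithmic priors of arbitrary ranges, if they end in a tail $|x|^{-2}$ or $|x|^{-3}$. With sharp cut-offs at $X_i$, the table shows that (\ref{plain}) still holds when $c$ includes only the parameters with $|x_i|\le0.64\,X_i$.

To include the parameters near a sharp cut-off, put $\eta=\sum_i2X_i\rho_i(X_i)$. This equals $n$ for flat priors and $n/(1+L)$ for logarithmic ones. Continue each $\rho_i$ beyond $X_i$ as $|x_i|^{-k}$, with $k=1+2\eta$, and normalize. The new prior $\rho'$ has slope $k$, and
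\be
\label{dom}
\rho\ \le\ \rho'\,\prod_i\Big(1+\frac{2X_i\rho_i(X_i)}{k-1}\Big)\ \le\ \sqrt e\,\rho'\ .
\ee
Applying (\ref{upper}) to $\rho'$ gives $\Z\langle c\rangle\le(d/\pi)\sqrt{2e(1+2\eta)}$. This grows as $\sqrt n$. The one-variable argument of subsect.~2.1 gives $d\eta/2$, which is linear in $n$ and is the better of the two only for $\eta\lesssim5$.

The remaining experimental information enters through a factor $0\le{\cal L}_{\rm rest}(x)\le{\cal L}_{\max}$, on which we impose no regularity. From (\ref{upper}), the total evidence and the full posterior obey
\be
\label{rest}
\Z_{\rm tot}\,\langle\hat c\rangle_{\rm tot}\le\frac d{\sqrt\pi}\,{\cal L}_{\max}\ ,\qquad
\Z_{\rm tot}\le\frac d{\sqrt\pi}\ \sup_x\frac{{\cal L}_{\rm rest}}{\hat c}\ ,
\ee
where the supremum is over the points with the correct $M_Z$. These bounds hold for each value of the gauge and Yukawa couplings, and may be integrated over their priors. Likewise, (\ref{plain}) is linear in $\rho$, so it extends to the correlated priors obtained by mixing priors of slope 3.

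Threshold corrections make $M_Z$ non-algebraic. The lower bound does not use the degree, and the upper bound uses only $N(y_0)\le2d$. Consider the leading-log form
\be
\label{LL}
M_Z^2=Q_0+Q_1\ln Q_2\ ,
\ee
where the $Q_j$ are quadratic in $x$, and $Q_2>0$ on $\Omega$ is, say, the mean squared stop mass in units of the renormalization scale. If $Q_1$ vanishes on the whole orbit, then $N\le4$. Otherwise the zeros of $Q_1Q_2$ cut the orbit into at most 8 arcs, and the cut points concern only finitely many $y_0$. On the arcs, the crossings are simple zeros of $(Q_0-e^{y_0})/Q_1+\ln Q_2$. The $\theta$-derivative of this function, multiplied by $Q_1^2Q_2$, is a trigonometric polynomial of degree at most 6. If it vanishes identically there are no simple zeros. If not, it has at most 12 zeros, and Rolle's theorem gives $N\le12+8$. Hence (\ref{upper}) holds for (\ref{LL}) with $d=10$.

\subsection{Several observables}

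Suppose that $\nu$ positive observables, of degrees $d_1,\dots,d_\nu$ in the sense of (\ref{degree}), are measured. Let $y^1,\dots,y^\nu$ be their logarithms and ${\cal L}$ their normalized joint likelihood. The analogue of $\hat c$ is Fichet's determinant \cite{Fichet} with our widths,
\be
\hat C=\sqrt{\det JJ^T}\ ,\qquad J_{ji}=\ell_i\,\partial_iy^j\ .
\ee
By the Cauchy-Binet formula $\hat C^2=\sum_I(\det J_I)^2$, where $I$ runs over the sets of $\nu$ columns.

Assign each parameter, independently and uniformly, to one of $\nu$ groups, and move group $l$ along (\ref{orbit}) with its own angle $\theta_l$. The distribution of positions and velocities is again invariant. A regular solution of $y(\theta)=y_0$ is a non-degenerate zero of $2\nu$ polynomial equations in $(\cos\theta_l,\sin\theta_l)$: the $\nu$ conditions (\ref{degree}) and $\nu$ circles. By B\'ezout's theorem there are at most $\prod_j2d_j$ of them. As in (\ref{count}),
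\be
\E\Big[{\cal L}\,\Big|\det\frac{\partial y}{\partial\theta}\Big|\Big]\le\prod_j\frac{d_j}\pi\ .
\ee
The determinant is linear in the velocities of each group. We apply (\ref{khin}) to one group after another, each time moving the remaining averages inside the Euclidean norm by Jensen's inequality. This gives
\be
\E_v\Big|\det\frac{\partial y}{\partial\theta}\Big|\ \ge\ \pi^{-\nu/2}\Big({\sum_I}'(\det J_I)^2\Big)^{1/2}\ \ge\ \frac{\pi^{-\nu/2}}{\hat C}\,{\sum_I}'(\det J_I)^2
\ee
wherever $\hat C\neq0$. The prime restricts the sum to the sets with one element in each group. A given set has this property with probability $\nu!/\nu^\nu$. Averaging over the assignments,
\be
\label{multi}
\Z\,\langle\hat C\rangle\ \le\ \frac{\nu^\nu}{\nu!}\ \prod_{j=1}^\nu\frac{d_j}{\sqrt\pi}\ .
\ee
Thus, in the metric defined by the widths, the area factor left open in refs.~\cite{Fichet,GM} is bounded independently of $n$.

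\section{The probability of a large fine-tuning}

A familiar estimate, based on linearizing $M_Z^2$, says that a fine-tuning $\Delta$ occurs with probability about $1/\Delta$ \cite{CS,CCR}. We now turn it into an inequality for the ordinary measure $c$. Bounds of this kind are known for condition numbers \cite{Demmel} and for polynomials in Gaussian variables \cite{Kane2}. We need one for logarithmic derivatives and non-Gaussian priors, with a small constant. Throughout this section the prior has slope $k$.

It is convenient to consider first a product of powers of non-zero real polynomials,
\be
F=\prod_j|P_j(x)|^{\alpha_j}\ ,\qquad d_F=\sum_j|\alpha_j|\deg P_j\ ,
\ee
and to define $c_i$ and $c$ as in (\ref{BG}) with $y=\ln F$.

The first step is a variant of the classical weak-type estimate for conjugate functions \cite{weak}. On almost every orbit $P_j$ is a non-zero trigonometric polynomial. Factorizing it, and reflecting roots in the unit circle where necessary, $|P_j|$ is a constant times at most $2\deg P_j$ factors $|1-a_{jl}e^{{\rm i}\theta}|$ with $|a_{jl}|\le1$. Therefore
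\be
\frac{d\ln F}{d\theta}={\rm Im}\,H(e^{{\rm i}\theta})\ ,\qquad H(z)=\sum_{j,l}\frac{\alpha_j}2\ \frac{1+a_{jl}z}{1-a_{jl}z}\ .
\ee
Each fraction has positive real part in the unit disc and equals 1 at the origin. So $H(0)$ is real, and the mean of $|{\rm Re}\,H|$ on any circle $|z|=r<1$ is at most $d_F$. For $t>0$ consider
\be
U(u+{\rm i}w)=\ln\Big|1+\frac{|u|+{\rm i}w}t\Big|-\frac{|u|}t\ .
\ee
This function is continuous, and harmonic for $u\neq0$. At $u=0$ its derivative with respect to $|u|$ is $t/(t^2+w^2)-1/t\le0$, so it is superharmonic. The mean of $U(H)$ on the circle is then at most $U(H(0))\le0$. Since $\frac12\ln(1+w^2/t^2)\le U+|u|/t$, we may let $r\to1$ by Fatou's lemma and average over orbits, to get
\be
\label{logmean}
\E\,\ln\Big(1+\frac{(v\cdot\nabla y)^2}{t^2}\Big)\ \le\ \frac{2d_F}t\ .
\ee

The second step is to average over $v$ at fixed $x$. We have $v\cdot\nabla y={\rm Re}\,W$ with $W=\sum_ir_i\,\partial_iy\,e^{{\rm i}\psi_i}$. Averaging over the overall phase of $W$ turns the logarithm in (\ref{logmean}) into
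\be
h(|W|)=2\ln\frac{1+\sqrt{1+|W|^2/t^2}}2\ .
\ee
This is increasing and convex in $\ln|W|$, hence subharmonic in $W$. Its mean over $\psi_i$ is therefore non-decreasing in $r_i$, and we obtain a lower bound if we replace the $r_i$ by stochastically smaller variables.

By (\ref{ampl}) and the slope condition, $\Prob(r_i>u\,|\,x)\ge(1+u^2/x_i^2)^{-k/2}$. The right hand side is the tail of $|x_i\zeta_i|/\sqrt{\Gamma_i}$, where $\zeta_i$ is a complex Gaussian with $\E|\zeta_i|^2=1$ and $\Gamma_i$ is an independent gamma variable of shape $k/2$ and unit scale. After this replacement $W$ is distributed as $\zeta\,(\sum_ic_i^2/\Gamma_i)^{1/2}$. Using the concavity of the logarithm, with weights $c_i^2/c^2$,
\be
\label{phi}
\E_v\ln\Big(1+\frac{(v\cdot\nabla y)^2}{t^2}\Big)\ \ge\ \phi_k(c/t)\ ,\qquad
\phi_k(\lambda)=\E\,\ln\Big(1+\lambda^2\,\frac{({\rm Re}\,\zeta)^2}\Gamma\Big)\ .
\ee
As $\phi_k$ is increasing, (\ref{logmean}) and (\ref{phi}) imply $\Prob(c\ge\Delta)\le2d_F/[t\,\phi_k(\Delta/t)]$.

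For $k=2$ the variable ${\rm Re}\,\zeta/\sqrt\Gamma$ has density $\frac12(1+u^2)^{-3/2}$. Substituting $s=u/\sqrt{1+u^2}$ we find $\phi_2(1)=-\int_0^1ds\,\ln(1-s^2)=2-2\ln2$, and we choose $t=\Delta$. For general $k$ we use Jensen's inequality for $h$ in $\ln|W|$, with $\E\ln|\zeta|^2=-\gamma_E$ and $\E\ln\Gamma\le\ln(k/2)$. It gives $\phi_k(\lambda)\ge2\ln2$ at $\lambda=2\sqrt{ke^{\gamma_E}}$, and we choose $t=\Delta/\lambda$. In conclusion, {\em for any $n$, any $\Delta>0$ and any prior of slope $k$,}
\be
\label{tail}
\Prob(c\ge\Delta)\ \le\ \frac{K_k\,d_F}\Delta\ ,\qquad K_2=\frac1{1-\ln2}<3.3\ ,\qquad K_k<4\sqrt k\ .
\ee

Let us apply this to the probability that $x\in\Omega$ and $c\ge\Delta$ in the MSSM. For $M_Z^2=-2m_2^2$ we have $d_F=2$, so for slope 2 the probability is below $6.6/\Delta$. The power of $\Delta$ cannot be improved: for $M_Z^2=x_1^2-x_2^2$ the region $c\ge\Delta$ consists of wedges with opening of order $1/\Delta$.

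The complete expression (\ref{MZ}) can be written as
\be
M_Z^2=S\,\big(\sqrt{1+\tau}-1\big)\ ,\qquad \tau=\frac{D^2-S^2+4|b|^2}{S^2-4|b|^2}>0\ ,
\ee
so that $\nabla y=\nabla\ln S+\frac12[1+(1+\tau)^{-1/2}]\,\nabla\ln\tau$. This is a convex combination of the gradients of $\ln(S\tau)$ and $\ln(S\sqrt\tau)$, which have $d_F=10$ and $d_F=6$. If $c\ge\Delta$, at least one of these two functions has sensitivity at least $\Delta$. Hence (\ref{tail}) holds for any $\tan\beta$ with $d_F=16$.

We can now return to the question raised by (\ref{FH}). Soft terms with a common origin are naturally described by $x=M_S\,\xi$, with $\ln M_S$ flat in an interval of length $L$ \cite{GRS,Allanach,CCR2}. Let the ratios $\xi$ have a prior of slope $k$. With the RG scales fixed, both forms of $M_Z^2$ are homogeneous, so $y=y(\xi)+2\ln M_S$ and $c$ depends only on $\xi$. For each $\xi$, the average of $\LZ$ over $M_S$ is at most $1/(2L)=\Z_0$.

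Suppose that the other data exclude all the points with the correct $M_Z$ and $c<c_{\min}$. Then
\be
\Z_{\rm tot}\ \le\ \Z_0\,{\cal L}_{\max}\,\Prob(\xi\in\Omega,\ c\ge c_{\min})\ .
\ee
The Bayes factor in favour of an untuned model that fits the other data with likelihood ${\cal L}_{\max}$ therefore obeys
\be
\label{minmax}
\boxed{\ \BF\ \ge\ \frac{c_{\min}}{K_k\,d_F}\ }
\ee
Since $c\ge c_{\max}$, the same holds with $\min_xc_{\max}$ in place of $c_{\min}$. For these priors, this is the min-max bound that was missing in ref.~\cite{FH}. It depends neither on $n$ nor on $L$. For instance, with slope 2 and $M_Z^2=-2m_2^2$, a model whose allowed points all have $c\ge1000$ is disfavoured by more than 150 to 1. With the complete formula (\ref{MZ}) the guaranteed factor is 19. If the $\xi_i$ are flat in a box, as in ref.~\cite{CCR2}, eq.~(\ref{dom}) shows that (\ref{tail}) and (\ref{minmax}) hold with $K_k$ replaced by $4\sqrt{e(1+2n)}$.

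\section{Conclusions}

Ref.~\cite{CCR} established that the Bayesian density of the MSSM contains the inverse of a Barbieri-Giudice sensitivity. That local result, and its later extensions, left open whether the volume of a large parameter space could compensate the penalization. We have shown that it cannot. For all independent, even and non-increasing priors,
\be
\frac{\min(P_-,P_+)}{2\sqrt6\ \langle\hat c\rangle}\ \le\ \Z\ \le\ \frac d{\sqrt\pi\ \langle\hat c\rangle}\ ,
\ee
whatever the number of parameters. Here $d=2$ in the large-$\tan\beta$ approximation and $d=8$ for the RG-improved tree-level potential. The upper constant is optimal within the class of models of degree $d$, and the relation selects the sum in quadrature among all the $\ell^q$ prescriptions. The upper bound survives arbitrary additional data and extends to several observables, eqs.~(\ref{rest}) and (\ref{multi}).

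Our second result concerns the ordinary measure $c$. For priors with power-law tails, the probability that it exceeds $\Delta$ is at most an explicit constant over $\Delta$, again independently of $n$. When the soft terms share a logarithmically flat scale, the minimum fine-tuning of the allowed region then bounds the Bayes factor, eq.~(\ref{minmax}).

Some limitations remain. The lower bound refers to the measurement of $M_Z$ alone. Threshold corrections have been included in the upper bound only in the leading-log form (\ref{LL}), and not in sect.~4. The sensitivity to the top Yukawa coupling is not part of our measures. Finally, for priors with sharp cut-offs our bounds are independent of $n$ for $\hat c$, but lose a factor of order $\sqrt n$ for the unweighted $c$. We do not know whether that loss is necessary at fixed degree.

\end{document}
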